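\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb, paralist}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\oM}{\overline{M}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\sgn}{sgn}

\title{A direct computation of the Koszul homology of Pfaffian ideals}
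\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Sam and Weyman on the Koszul homology of the $2n \times 2n$ Pfaffians of a generic skew-symmetric matrix of size $2n+1$. Each homology module is presented by a block of the operator of multiplication by the exponential of a 2-form. Gaussian elimination on this block proves the theorem and splits the filtrations. This requires $n!$ to be invertible, and we show that the theorem is false otherwise. We also prove a corrected version over the integers.
\end{abstract}

\section*{Introduction.}

Let $I$ be the ideal of submaximal Pfaffians of a generic skew-symmetric matrix of size $2n+1$. By Buchsbaum--Eisenbud \cite{be}, this is the model for all codimension 3 Gorenstein ideals, and Huneke \cite{huneke} showed that its Koszul homology is Cohen--Macaulay. Sam and Weyman \cite[Theorem 2.2]{sw} described the homology by filtrations whose factors are explicit modules $M_i$. Their proof, which is the only one we know of, resolves the $M_i$, follows cancellations through a sequence of mapping cones using Pieri's rule, and gets the upper half of the homology from duality.

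The proof in this note has two steps and no induction. We first write down a presentation of every homology module, valid over any coefficient ring (Proposition~\ref{prop:pres}). The presentation matrix is a Hankel matrix of powers of a 2-form $\omega$, and the second step is to diagonalize it (Theorem~\ref{thm:main}). The diagonal entries present the $M_i$, so the homology is in fact their direct sum. Apart from standard facts about Pfaffians, the only result we quote for this is the exactness criterion. We do not use representation theory, resolutions of the $M_i$, duality, or Huneke's theorem.

The theorem is stated in \cite{sw} over $\bZ$, and in that generality it is false. For example, when $n=3$ the module $M_2$ is not annihilated by $I$, so it is not a subquotient of Koszul homology. We show that the statement holds over a coefficient ring if and only if $n!$ is invertible there (Proposition~\ref{prop:sharp}), so our proof covers every case in which it is true. Over $\bZ$ we prove that it becomes true once each $M_i$ is divided by its $\bZ$-torsion and the filtrations in the upper half are ordered like those in the lower half (Theorem~\ref{thm:Z}). These two complements make up Section~\ref{sec:Z}, and the main proof does not depend on them.

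The integral in Lemma~\ref{lem:theta} is Berezin's \cite{berezin}, and using it to manipulate Pfaffians is standard; see \cite{mq}. We apply the exactness criterion in the same form as \cite{sw}, and the reduction of the matrix size in Section~\ref{sec:Z} is also taken from there. Our direct sum is an analogue of the Lefschetz decomposition of the exterior algebra of a symplectic vector space. For a constant symplectic form over $\bZ$, the failure of that decomposition, and a filtration replacing it, were studied by Faulkner Valiente and Miller Eismeier \cite{fm}.


\section{Koszul homology.} \label{sec:koszul}

In this section $A$ is any Noetherian ring and $\phi = (\phi_{a,b})$ is an alternating matrix over $A$ of size $m = 2n+1$. Write $\Pf(J)$ for the Pfaffian on the rows and columns in $J \subset [1,m]$, and $J^c$ for the complement of $J$. Put $Y_a = (-1)^{a+1} \Pf(\{a\}^c)$ and $I = (Y_1, \dots, Y_m)$. The Koszul complex is the exterior algebra $\Lambda = \bigoplus_d \Lambda^d$ over $A$ on $t_1, \dots, t_m$, with $\partial t_a = Y_a$. Its cycles and homology are denoted $\rZ_j$ and $\rH_j$. Set
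\[
z_a = \sum_b \phi_{a,b} t_b, \qquad \omega = \sum_{a<b} \phi_{a,b} t_a t_b, \qquad \omega^{(k)} = \sum_{\# J = 2k} \Pf(J) t_J, \qquad e^\omega = \sum_{k=0}^n \omega^{(k)},
\]
where $t_J$ (and likewise $z_J$) is the product over $J$ in increasing order. Then $k!\, \omega^{(k)} = \omega^k$. Identities among these elements can be checked for the generic matrix over $\bQ$, where $e^\omega$ is the usual exponential. In particular, the Pfaffian identity $\sum_b \phi_{a,b} Y_b = 0$ shows that all $z_a$ and $\omega^{(k)}$ are cycles.

\begin{lemma} \label{lem:theta}
There is an $A$-linear map $\Theta \colon \Lambda \to \Lambda$ with the following properties.
\begin{compactenum}[\rm (a)]
\item $\Theta(t_J) = \pm e^\omega z_{J^c}$. In particular, $\Theta(\Lambda^d)$ consists of cycles and lies in degrees $\ge m-d$.
\item If $x \in \Lambda^d$, then $\Theta(e^\omega x) = \partial x + (\text{terms of degree} < d-1)$.
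\end{compactenum}
\end{lemma}

\begin{proof}
Adjoin further exterior variables $s_1, \dots, s_m$. If $f = s_1 \cdots s_m\, g(t) + (\text{terms of lower degree in } s)$, put $\int f = g(t)$. The substitution $s \mapsto s+t$ does not change $\int f$. Define
\[
\Theta(x) = \int x(s)\, e^{\omega(t)} \prod_{a=1}^m (1 - s_a z_a).
\]
Expanding the product gives (a). Since $\omega(s-t) = \omega(s) + \omega(t) - \sum_a s_a z_a$, we have
\[
\Theta(e^\omega x) = \int x(s)\, e^{\omega(s-t)} = \int x(s+t)\, e^{\omega(s)}.
\]
The part of $x(s+t)$ of degree $k$ in $s$ contributes to degree $d-k$. For $k=0$ the contribution is zero because $m$ is odd. For $k=1$ it is $\partial x$, because $s_a\, \omega^{(n)}(s) = Y_a\, s_1 \cdots s_m$. This gives (b).
\end{proof}

Define free modules
\[
F_j = \Lambda^j \oplus \Lambda^{j-2} \oplus \cdots, \qquad G_j = \Lambda^{m-j} \oplus \Lambda^{m-j+2} \oplus \cdots.
\]
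Let $\mu \colon F_{j+1} \to G_j$ be multiplication by $e^\omega$ followed by projection, and let $\theta \colon G_j \to \rZ_j$ be the degree $j$ component of $\Theta$. By part (a) of the lemma, the terms discarded by the projection contribute nothing to this component. So part (b) gives
\begin{equation} \label{eqn:key}
\theta \mu (x) = \partial x_{j+1} \qquad \text{for } x = x_{j+1} + x_{j-1} + \cdots \in F_{j+1}.
\end{equation}

\begin{proposition} \label{prop:pres}
Suppose that $I$ has grade at least $3$. For $0 \le j \le 2n$, the map $\theta$ induces exact sequences
\[
0 \to F_{j-1} \xrightarrow{\mu} G_j \to \rZ_j \to 0, \qquad\qquad F_{j+1} \xrightarrow{\mu} G_j \to \rH_j \to 0.
\]
\end{proposition}

\begin{proof}
By \eqref{eqn:key}, $\theta\mu(F_{j-1}) = 0$ and $\theta\mu(F_{j+1})$ is the module of boundaries. Hence both claims follow from the exactness of the complex
\[
0 \to F_{j-1} \xrightarrow{\mu} G_j \xrightarrow{\theta} \Lambda^j \xrightarrow{\partial} \Lambda^{j-1}.
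\]
A complex of finite free modules of length 3 is acyclic if it is acyclic at all primes $P$ with $\depth A_P < 3$; this is a consequence of the Buchsbaum--Eisenbud criterion \cite[Theorem 20.9]{eisenbud}. Such primes do not contain $I$, so we may assume that $A$ is local and that some $Y_a$ is a unit. Then $\Lambda$ is split exact, so $\rZ_j$ is free of rank $\binom{m}{j} - \binom{m}{j-1} + \cdots$ and $\theta$ maps onto it. This number is the rank of $G_j$ minus the rank of $F_{j-1}$. It is therefore enough to show that $\mu \colon F_{j-1} \to G_j$ is injective over the residue field: then its cokernel is free, and surjects onto a free module of the same rank.

Over the residue field, suppose that $0 \ne x \in F_{j-1}$ and $\mu(x) = 0$, so that $e^\omega x$ lies in degrees $\le m-j-2$. Let $y$ be the top nonzero component of $x$, and let $u$ be $1$ or $t_a$. By Lemma~\ref{lem:theta}(a), $\Theta(e^\omega u x)$ lies in degrees $> j$. By Lemma~\ref{lem:theta}(b), it lies in degrees $< j$ and has $\partial(uy)$ as a homogeneous component. So $\partial(uy) = 0$. Then $Y_a y = \partial(t_a y) + t_a \partial y = 0$, a contradiction.
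\end{proof}

\begin{corollary} \label{cor:sym}
Under the same hypothesis, $\coker(F_{j+1} \to G_j) \cong \coker(F_{2n-1-j} \to G_{2n-2-j})$ for $0 \le j \le 2n-2$. Hence $\rH_j \cong \rH_{2n-2-j}$.
\end{corollary}

\begin{proof}
Let $S$ be the sum of the $\Lambda^d$ with $d \equiv j+1 \pmod 2$. The two cokernels are
\[
S / (e^\omega F_{j+1} + F_{2n-1-j}) \qquad \text{and} \qquad S / (F_{j+1} + e^\omega F_{2n-1-j}).
\]
Let $\sigma$ act on $\Lambda^d$ by $(-1)^{\lfloor d/2 \rfloor}$. Then $\sigma e^{-\omega} = e^\omega \sigma$, and this automorphism of $S$ carries the first denominator to the second.
\end{proof}


\section{Codimension 3 Pfaffian ideals.} \label{sec:pf}

Now let $\bk$ be a Noetherian ring, let $E$ be a free $\bk$-module with basis $e_1, \dots, e_m$, and take $A = \Sym(\bigwedge^2 E)$ and $\phi_{a,b} = e_a \wedge e_b$. The ideal $I$ has grade 3 \cite{be}, so Section~\ref{sec:koszul} applies. Regard $t_1, \dots, t_m$ as the dual basis of $E^*$. Then $\omega$ is invariant under $\mathbf{GL}(E)$, and the $j$th term of the equivariant Koszul complex is $\Lambda^j \otimes (\det E)^j$. The maps $\mu$ and $\sigma$ are equivariant, and so is $\Theta \colon \Lambda \otimes \det E \to \Lambda$. Thus Proposition~\ref{prop:pres} reads
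\begin{equation} \label{eqn:H}
\rH_j \cong \coker(\mu \colon F_{j+1} \to G_j) \otimes (\det E)^{j+1}.
\end{equation}
We suppress the grading of $A$, which can be recovered from the action of the scalar matrices.

\subsection{Modules $M_i$.}

Following \cite{sw}, let $M_i$ be the cokernel of
\[
d_1 \colon \bigwedge^{2n-i} E \otimes A \to \bigwedge^i E \otimes A, \qquad d_1(e_J) = \sum_{J = J' \sqcup J'',\ \# J' = i} \sgn(J', J'')\, e_{J'} \otimes \Pf(J'').
\]
We allow $0 \le i \le n$; note that $M_n = 0$. The map $d_1$ is the transpose of $\omega^{(n-i)} \colon \Lambda^i \to \Lambda^{2n-i}$. Exterior multiplication identifies the dual of $\Lambda^d$ with $\Lambda^{m-d} \otimes \det E$, so
\begin{equation} \label{eqn:M}
M_i = \coker(\omega^{(n-i)} \colon \Lambda^{i+1} \to \Lambda^{m-i}) \otimes \det E.
\end{equation}
This is all that the main theorem needs. For completeness we also recover the pure resolutions of \cite[Proposition 2.1]{sw}.

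\begin{proposition} \label{prop:res}
If $n!$ is invertible in $\bk$ and $0 \le i \le n-1$, then $M_i$ has an equivariant resolution
\[
0 \to \Lambda^i \otimes (\det E)^2 \xrightarrow{\omega^{(n-i)}} \Lambda^{2n-i} \otimes (\det E)^2 \xrightarrow{\delta} \Lambda^{i+1} \otimes \det E \xrightarrow{\omega^{(n-i)}} \Lambda^{m-i} \otimes \det E,
\]
in which $\delta$ has degree $i+1$.
\end{proposition}

\begin{proof}
For $d \le n$, multiplication by $\omega^{n-d}$ is injective on $\Lambda^d$, since its kernel is killed by the injection $\mu \colon F_d \to G_{d+1}$. By Lemma~\ref{lem:theta}(a) and Proposition~\ref{prop:pres}, $\theta$ identifies the cokernel of the leftmost map with $\rZ_{i+1} / \omega \rZ_{i-1}$. Let $N$ be the kernel of the rightmost map. It suffices to show that $\rZ_{i+1} = N \oplus \omega \rZ_{i-1}$, for then we can take $\delta$ to be $\theta$ followed by projection to $N$.

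Injectivity on $\Lambda^i$ gives $\partial N = 0$, and injectivity on $\Lambda^{i-1}$ gives $N \cap \omega \rZ_{i-1} = 0$. If $x \in \rZ_{i+1}$, then $\theta\mu(x) = 0$, so $\mu(x) \in \mu(F_{i-1})$ in $G_i$. In degree $m-i$ this says that $\omega^{n-i} x = \omega^{n-i+1} y$ for some $y \in \Lambda^{i-1}$. Then $x - \omega y \in N$, so $\omega\, \partial y = 0$, and injectivity on $\Lambda^{i-2}$ gives $\partial y = 0$.
\end{proof}

The map $\delta$ replaces the map $d_2$ displayed in \cite{sw}, which does not always give a complex. For $n=2$ and $i=1$, the coefficient of $e_3$ in $d_1 d_2(e_{[1,5]} \otimes e_1 \wedge e_2)$ is $\pm \phi_{1,2} Y_3$.

\subsection{Results and proofs.}

\begin{theorem} \label{thm:main}
Suppose that $n!$ is invertible in $\bk$. There are equivariant isomorphisms
\begin{compactenum}[\rm (a)]
\item $\rH_j \cong \bigoplus_{0 \le k \le j/2} M_{j-2k} \otimes (\det E)^j$ for $0 \le j \le n$,
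\item $\rH_{2n-2-j} \cong \bigoplus_{0 \le k \le j/2} M_{j-2k} \otimes (\det E)^{2n-2-j}$ for $0 \le j \le n-2$.
\end{compactenum}
In particular, the sums over $k \ge i$ in {\rm (a)} form a decreasing filtration, and the sums over $k<i$ in {\rm (b)} form an increasing filtration, whose factors are those asserted in \cite[Theorem 2.2]{sw}.
\end{theorem}

\begin{proof}
Part (b) follows from (a), Corollary~\ref{cor:sym} and \eqref{eqn:H}. For (a), put $c = n-j$. The block of $\mu \colon F_{j+1} \to G_j$ that goes from $\Lambda^{j+1-2l}$ to $\Lambda^{m-j+2k}$ is
\[
h_{k,l}\, \omega^{c+k+l}, \qquad h_{k,l} = \frac{1}{(c+k+l)!} \qquad (0 \le 2k \le j, \quad 0 \le 2l \le j+1).
\]
Here $c+k+l \le n$. Consider the leading minor of $h$ with indices $0 \le k,l \le r$, where $2r \le j$. Multiplying row $k$ by $(c+k+r)!$ turns the $(k,l)$ entry into a monic polynomial in $k$ of degree $r-l$. By Vandermonde's formula, the minor is therefore
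\[
\pm \prod_{k=0}^r \frac{k!}{(c+k+r)!},
\]
which is a unit in $\bZ[1/n!]$. So Gaussian elimination gives a lower unitriangular matrix $L$ and an upper unitriangular matrix $U$ over $\bZ[1/n!]$ such that $LhU$ has units on the diagonal and zeros elsewhere.

The block matrices $\tilde L = (L_{k,k'}\, \omega^{k-k'})$ and $\tilde U = (U_{l',l}\, \omega^{l-l'})$ are equivariant automorphisms of $G_j$ and $F_{j+1}$, and $\tilde L \mu \tilde U$ has blocks $(LhU)_{k,l}\, \omega^{c+k+l}$. Its only nonzero blocks are thus unit multiples of
\[
\omega^{(n-i)} \colon \Lambda^{i+1} \to \Lambda^{m-i}, \qquad i = j-2k.
\]
Now compare \eqref{eqn:H} with \eqref{eqn:M}.
\end{proof}

\begin{remark}
Genericity was used only for the grade of $I$ and the group action. So the decompositions hold for the submaximal Pfaffians of any alternating matrix of size $2n+1$ over a Noetherian $\bZ[1/n!]$-algebra, provided that they generate an ideal of grade 3.
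\end{remark}


\section{Integer coefficients.} \label{sec:Z}

We keep the notation of Section~\ref{sec:pf} and drop the assumption on $n!$. Twists by $\det E$ are omitted in the proofs.

\begin{proposition} \label{prop:sharp}
If $n!$ is not invertible in $\bk$, then for some $j \le n-1$ the $A$-module $M_j$ is not a quotient of $\rH_j$. So \cite[Theorem 2.2(a)]{sw} fails over $\bk$.
\end{proposition}

\begin{proof}
By \eqref{eqn:H} and \eqref{eqn:M}, both modules commute with change of $\bk$. We may therefore assume that $\bk$ is a field of characteristic $p$ with $0 < p \le n$. Take $j = n+1-p$, so that $M_j = \Lambda^{m-j} / \omega^{(p-1)} \Lambda^{j+1}$.

Suppose that $p<n$, so $j \ge 2$. Since $\omega\, \omega^{(p-1)} = p\, \omega^{(p)} = 0$, multiplication by $\omega$ induces a nonzero map from $M_j$ to the free module $\Lambda^{m-j+2}$. Hence $I M_j \ne 0$, whereas $I \rH_j = 0$.

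Suppose that $p=n$, so $j=1$. By \eqref{eqn:H}, $\rH_1$ is the quotient of $M_1$ by the class of $\omega^{(n)}$. A surjective endomorphism of a Noetherian module is injective, so it is enough to show that this class is nonzero. If $\omega^{(n)} = \omega^{(n-1)} \eta$, then by passing to the torus-invariant part we may take $\eta = \sum_{a<b} c_{a,b} \phi_{a,b} t_a t_b$ with $c_{a,b} \in \bk$. Comparing coefficients, the $c_{a,b}$ sum to 1 over any $n$ disjoint pairs. Exchanging one index of a pair with the unused index shows that all $c_{a,b}$ are equal. So $n\, c_{1,2} = 1$, which is impossible.
\end{proof}

For the example in the introduction, take $n=3$. The map $e_a \wedge e_b \mapsto \phi_{a,b}$ sends $d_1(e_J)$ to $2 \Pf(J)$, so $M_2$ surjects onto the ideal of $A/2A$ generated by the variables.

From now on $\bk = \bZ$. The statement is repaired by adding the higher divided powers of $\omega$ to the relations of $M_i$. For $0 \le i \le n$, put
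\[
\oM_i = \Big( \Lambda^{m-i} \Big/ \sum_{l \ge 0} \omega^{(n-i+l)} \Lambda^{i+1-2l} \Big) \otimes \det E.
\]
The surjection $M_i \to \oM_i$ becomes an isomorphism after inverting $n!$. Let $\cF_k \rH = \sum_{l \ge k} \omega^{(l)} \rH$, which is an ideal of the homology algebra $\rH$.

\begin{theorem} \label{thm:Z}
The module $\oM_i$ is the quotient of $M_i$ by its $\bZ$-torsion. For $0 \le j \le n$ we have
\[
\cF_k \rH_j / \cF_{k+1} \rH_j \cong \oM_{j-2k} \otimes (\det E)^j.
\]
For $0 \le j \le n-2$, the module $\rH_{2n-2-j}$ has a decreasing filtration with factors $\oM_{j-2k} \otimes (\det E)^{2n-2-j}$.
\end{theorem}

\begin{proof}
The last claim follows from the previous one by Corollary~\ref{cor:sym}. By Lemma~\ref{lem:theta}(a), $\theta$ maps the summand $\Lambda^{m-j+2l}$ of $G_j$ onto the span of the $\omega^{(l)} z_J$ with $\# J = j-2l$. Since $\omega^{(l)} \omega^{(l')}$ is an integer multiple of $\omega^{(l+l')}$, it follows that $\cF_k \rH_j$ is the image of $G_{j-2k} \subset G_j$. Hence $\rH_j / \cF_1 \rH_j = \oM_j$, and multiplication by $\omega^{(k)}$ induces surjections
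\[
\pi_{j,k} \colon \oM_{j-2k} \to \cF_k \rH_j / \cF_{k+1} \rH_j.
\]
Over $\bQ$, the automorphism $\tilde L$ from the proof of Theorem~\ref{thm:main} preserves each $G_{j-2k}$. So the source and target of $\pi_{j,k} \otimes \bQ$ are isomorphic Noetherian modules, and this surjection is injective. Thus $\pi_{j,k}$ is an isomorphism as soon as $\oM_{j-2k}$ has no $\bZ$-torsion.

We prove that $\oM_j$ has no $\bZ$-torsion and that $\pd \oM_j \le j+3$, by induction on $n$ and then on $j$. As $\oM_n = 0$, assume that $j<n$. Proposition~\ref{prop:pres} gives $\pd \rZ_j \le 1$ and $\pd \rZ_{j+1} \le 1$, so $\pd \rH_j \le 3$. By induction, $\cF_1 \rH_j$ is filtered by the $\oM_{j-2k}$ with $k \ge 1$, and so $\pd \oM_j \le j+3$. If $P$ is an associated prime of $\oM_j$, the Auslander--Buchsbaum formula now gives $\depth A_P \le n+2 \le \binom{m}{2}$. So if $P$ contains a prime number, it cannot also contain all $\binom{m}{2}$ variables. By symmetry, it remains to show that $\oM_j[\phi_{1,2}^{-1}]$ has no $\bZ$-torsion.

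Invert $\phi_{1,2}$. The cycles $u = z_1/\phi_{1,2}$ and $v = z_2$ form a basis of $\Lambda^1$ together with $t_3, \dots, t_m$, and
\[
\omega = uv + \omega', \qquad \omega' = \sum_{3 \le a<b} \phi'_{a,b} t_a t_b, \qquad \phi'_{a,b} = \phi_{a,b} - \frac{\phi_{1,a}\phi_{2,b} - \phi_{1,b}\phi_{2,a}}{\phi_{1,2}}.
\]
The matrix $\phi'$ is generic of size $2n-1$, and $A[\phi_{1,2}^{-1}]$ is free over $\bZ[\phi']$. From $\omega^{(l)} = \omega'^{(l)} + uv\, \omega'^{(l-1)}$ with $l=n$ we get $Y_b = \phi_{1,2} Y'_b$ for $b \ge 3$. So $\rH = \rH' \otimes \bigwedge \langle u,v \rangle$, where $\rH'$ is the Koszul homology for $\phi'$ with scalars extended. For $l \ge 2$ we have
\[
\omega'^{(l)} = \omega^{(l)} - uv\, \omega^{(l-1)}, \qquad \omega^{(l)} = \omega\, \omega'^{(l-1)} - (l-1)\, \omega'^{(l)},
\]
so the ideal $\cF_1 \rH$ is generated by $\cF_2 \rH'$ and $uv + \omega'$. We use the last generator to eliminate $uv$. Its multiples by $u$, $v$ and $uv$ then impose the relations $u\omega' = 0$, $v\omega' = 0$ and $\omega'^2 = 0$, and the third already holds modulo $\cF_2 \rH'$. Therefore
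\[
\oM_j[\phi_{1,2}^{-1}] \cong (\rH'_j / \cF_2 \rH'_j) \oplus (\rH'_{j-1} / \cF_1 \rH'_{j-1})^{\oplus 2}.
\]
Since $j \le n-1$, the right side has no $\bZ$-torsion by the theorem for $n-1$.
\end{proof}

\begin{remark}
Over $\bZ$ the filtration of $\rH_{2n-2-j}$ cannot in general be taken increasing, as it is in \cite[Theorem 2.2(b)]{sw}. For $j=2$ and $n \ge 4$, this would give an equivariant surjection from $G_2 = \Lambda^{m-2} \oplus \Lambda^m$ onto $\Lambda^m / I\Lambda^m$ that kills $\mu(F_3)$. An equivariant surjection has the form $(x,y) \mapsto c\, \omega x \pm y$ with $c \in \bZ$, and it kills $\mu(\Lambda^3)$ only if $(n-1)c \pm 1 = 0$.
\end{remark}


\begin{thebibliography}{MQ}

\bibitem[Ber]{berezin} F.~A. Berezin, {\it The Method of Second Quantization}, Academic Press, New York, 1966.

\bibitem[BE]{be} David A. Buchsbaum, David Eisenbud, Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3, {\it Amer. J. Math.} {\bf 99} (1977), no.~3, 447--485.

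\bibitem[Eis]{eisenbud} David Eisenbud, {\it Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics {\bf 150}, Springer-Verlag, New York, 1995.

\bibitem[FM]{fm} Analisa Faulkner Valiente, Mike Miller Eismeier, A Lefschetz decomposition over $\bZ$, and applications, {\tt arXiv:2507.00844}.

\bibitem[Hun]{huneke} Craig Huneke, Linkage and the Koszul homology of ideals, {\it Amer. J. Math.} {\bf 104} (1982), no.~5, 1043--1062.

\bibitem[MQ]{mq} Varghese Mathai, Daniel Quillen, Superconnections, Thom classes, and equivariant differential forms, {\it Topology} {\bf 25} (1986), no.~1, 85--110.

\bibitem[SW]{sw} Steven V Sam, Jerzy Weyman, Koszul homology of codimension 3 Gorenstein ideals, {\it Proc. Amer. Math. Soc.} {\bf 142} (2014), no.~2, 401--408, {\tt arXiv:1203.3168}.

\end{thebibliography}

\end{document}
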